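\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\E}{\mathbb E}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{AC}{Alexander's Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[Alexander's Perimeter Inequality]{Alexander's Perimeter Inequality for Disks of Large Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~Alexander conjectured that contracting the centers of finitely many congruent disks in the plane cannot decrease the perimeter of their intersection. We prove this for any number of disks and any contraction, provided that the radius is at least $5D^3/A$, where $D$ and $A$ are the diameter and the area of the convex hull of the original centers. For smaller radii the conjecture remains open. The earlier large-radius theorem of I.~Gorbovickis has an unspecified threshold that depends on the contraction. We also show that his companion theorem on the perimeter of the union admits no threshold depending only on the convex hull. The main proof builds on a method and a theorem of B.~Csik\'os and M.~Horv\'ath.
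\end{abstract}

\maketitle

\section{Introduction}

By a \emph{contraction} we mean a map with Lipschitz constant at most $1$. Accordingly, a system $(p_1',\dots,p_k')$ of points of the Euclidean plane $\E^2$ is a contraction of $(p_1,\dots,p_k)$ if $|p_i'-p_j'|\le |p_i-p_j|$ for all $i,j$. We write $B(p,r)$ for the closed disk with center $p$ and radius $r\ge0$, and $\conv$ and $\per$ for convex hull and perimeter. A segment is regarded as a convex polygon with two sides, so its perimeter is twice its length.

The Kneser--Poulsen conjecture predicts that a contraction of the centers does not increase the volume of a union of balls and does not decrease the volume of their intersection. It is known in the plane, where we shall need the second half.

\begin{thm}[K.~Bezdek, R.~Connelly \cite{BC}]\label{thm:BC}
If $(p_1',\dots,p_k')$ is a contraction of $(p_1,\dots,p_k)$ in $\E^2$, then for all radii $r_1,\dots,r_k$,
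\[
\area\left(\bigcap_{i=1}^kB(p_i,r_i)\right)\le\area\left(\bigcap_{i=1}^kB(p_i',r_i)\right).
\]
\end{thm}

For congruent disks, the perimeter of the intersection is the derivative of its area with respect to the radius. The following conjecture from 1985 \cite{Alexander} would therefore refine this case of Theorem \ref{thm:BC}.

\begin{AC}
If $(p_1',\dots,p_k')$ is a contraction of $(p_1,\dots,p_k)$ in $\E^2$, then for every $r>0$,
\begin{equation}\label{eq:alex}
\per\left(\bigcap_{i=1}^kB(p_i,r)\right)\le\per\left(\bigcap_{i=1}^kB(p_i',r)\right).
\end{equation}
\end{AC}

The recent survey \cite{BLN} lists the conjecture as open. K.~Bezdek, R.~Connelly and B.~Csik\'os \cite{BCC} verified it in special cases, including continuous contractions and $k\le4$, and showed that it fails for incongruent disks. Extending work with M.~Nasz\'odi \cite{BN}, K.~Bezdek \cite{Bezdek} proved it for uniform contractions, in which no new distance exceeds any of the old distances. For arbitrary $k$ and arbitrary contractions, there is the following result, of which we state the planar case.

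\begin{thm}[I.~Gorbovickis \cite{G1}]\label{thm:G}
For every system $(p_1,\dots,p_k)$ in $\E^2$ and every contraction $(p_1',\dots,p_k')$ of it, there is a number $r_0$, depending on both systems, such that for $r\ge r_0$ inequality \eqref{eq:alex} holds, and
\begin{equation}\label{eq:union}
\per\left(\bigcup_{i=1}^kB(p_i,r)\right)\ge\per\left(\bigcup_{i=1}^kB(p_i',r)\right).
\end{equation}
\end{thm}

The proof expands both sides at $r=\infty$. The leading term of their difference is the loss in the perimeter of the convex hull of the centers, which is nonnegative by a theorem of V.~N.~Sudakov \cite{Sudakov}, R.~Alexander \cite{Alexander}, and V.~Capoyleas and J.~Pach \cite{CP}. This loss can be arbitrarily small. Hence Theorem \ref{thm:G} does not provide any single radius at which \eqref{eq:alex} holds for all contractions of a given system. To obtain one, we shall bound the remaining terms by a fraction of the loss itself.

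Our approach comes from B.~Csik\'os and M.~Horv\'ath \cite{CH}, who adapted the central set method of I.~Gorbovickis \cite{G2}. They extend the contraction to the whole plane, and then enlarge the original system by disks inscribed in its convex hull. This leaves the original hull unchanged and so sharpens the inequality. We use that idea, together with the extension theorem behind it and the Euclidean case of the theorem they prove with it.

\begin{thm}[M.~Kirszbraun \cite{Kirszbraun}]\label{thm:K}
Every contraction from a subset of $\E^2$ to $\E^2$ extends to a contraction of $\E^2$ into itself.
\end{thm}

\begin{thm}[B.~Csik\'os, M.~Horv\'ath {\cite[Theorem 2.1]{CH}}]\label{thm:CH}
If $(p_1',\dots,p_k')$ is a contraction of $(p_1,\dots,p_k)$ in $\E^2$, then for all radii $r_1,\dots,r_k\ge0$,
\[
\per\left(\conv\bigcup_{i=1}^kB(p_i',r_i)\right)\le\per\left(\conv\bigcup_{i=1}^kB(p_i,r_i)\right).
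\]
\end{thm}

The paper is organized as follows. In Section \ref{sec:2}, we show that if a contraction loses little of the perimeter of a convex hull, then the images of boundary points already account for almost all of the new perimeter.

In Section \ref{sec:3}, we prove our main result: \eqref{eq:alex} holds whenever $r\ge5D^3/A$, where $D$ and $A>0$ are the diameter and the area of $\conv\{p_1,\dots,p_k\}$. The bound depends neither on the number of disks nor on the contraction. This falls short of the full conjecture, which we do not settle for smaller radii.

In Section \ref{sec:4}, we show that unions behave differently. However large $r$ is, \eqref{eq:union} fails for some system whose convex hull is the unit square.

\section{The perimeter of the convex hull of a contracted set}\label{sec:2}

This section is devoted to the following sharpening of the theorem of Sudakov, Alexander, Capoyleas and Pach.

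\begin{thm}\label{thm:half}
Let $P\subset\E^2$ be a compact convex set and let $f\colon P\to\E^2$ be a contraction. Let $X\subseteq P$ be finite and nonempty, and let $Y\subseteq\partial P$ be a finite set containing, for each $x\in X$, a point of $\partial P$ nearest to $x$. Then
\[
2\per(\conv f(X))\le\per(P)+\per(\conv f(Y)).
\]
\end{thm}

We denote the support function of a compact convex set $C$ by $h_C$. By Cauchy's formula, $\per(C)$ is the integral of $h_C$ over the unit circle.

\begin{proof}
For $x\in X$, let $\delta(x)$ be the distance from $x$ to $\partial P$. The disks $B(x,\delta(x))$ lie in $P$. By Theorem \ref{thm:CH}, the set
\[
C=\conv\bigcup_{x\in X}B(f(x),\delta(x))
\]
therefore satisfies $\per(C)\le\per(P)$.

Put $Q=\conv f(X)$ and $H=\conv f(Y)$. Given a unit vector $u$, choose $x\in X$ with $\langle f(x),u\rangle=h_Q(u)$, and $y\in Y$ with $|x-y|=\delta(x)$. Then
\[
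h_C(u)\ge h_Q(u)+\delta(x)\qquad\text{and}\qquad h_H(u)\ge\langle f(y),u\rangle\ge h_Q(u)-\delta(x).
\]
Thus $2h_Q\le h_C+h_H$, and integration completes the proof.
\end{proof}

Letting $X$ become dense in $P$, we obtain
\[
2\per(\conv f(P))\le\per(P)+\per(\conv f(\partial P)).
\]
Equality holds for isometries. It also holds for the map of the unit disk given in polar coordinates by $(t,\theta)\mapsto(\min\{t,1-t\},\theta)$.

\section{The perimeter of the intersection of congruent disks}\label{sec:3}

Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that the convex hull of $p_1,\dots,p_k\in\E^2$ has diameter $D$ and area $A>0$, and let $r\ge5D^3/A$. Then for every contraction $(p_1',\dots,p_k')$ of $(p_1,\dots,p_k)$ in $\E^2$,
\[
\per\left(\bigcap_{i=1}^kB(p_i,r)\right)\le\per\left(\bigcap_{i=1}^kB(p_i',r)\right).
\]
\end{thm}

If $w$ is the minimal width of the convex hull, then $A\ge Dw/2$, so $r\ge10D^2/w$ is sufficient.

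As in \cite{BCC}, we pass from the intersection to a dual set. For $0\le t\le2r$, let
\[
F(t)=2r\arcsin\frac{t}{2r}
\]
be the length of the shorter arc of radius $r$ over a chord of length $t$. We call the region between such an arc and its chord a \emph{cap}.

\begin{defin}
Let $X\subset\E^2$ be a nonempty finite set of diameter less than $r$. The \emph{$r$-hull} of $X$ is the intersection of all disks of radius $r$ containing $X$.
\end{defin}

Let $K$ be the $r$-hull of $X$, and let $U=\bigcap_{x\in X}B(x,r)$. We use the following standard facts; see \cite{BLN,BLNP}, and \cite[Proposition 2.5]{BN} for (c).
\begin{itemize}
\item[(a)] $K$ contains both caps over the segment joining any two of its points.
\item[(b)] If $X$ has at least two points, then $K$ is the union of a convex polygon with vertices in $X$ and the outer caps over the sides of this polygon.
\item[(c)] $K+(-U)=B(0,r)$.
\end{itemize}
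Perimeter is additive under Minkowski addition, and the mixed area of $K$ and $B(0,r)$ is $r\per(K)/2$. Hence (c) and the bilinearity of mixed area give
\begin{equation}\label{eq:dual}
\per(U)=2\pi r-\per(K),\qquad \area(U)=\pi r^2-r\per(K)+\area(K).
\end{equation}

\begin{lem}\label{lem:inscribed}
If the $r$-hull $K$ contains a convex polygon $P$ with side lengths $d_1,\dots,d_m$, where $m\ge2$, then $\per(K)\ge\sum_{j=1}^mF(d_j)$.
\end{lem}

\begin{proof}
Move each point of the $j$th side along the outer normal of that side as far as $K$ allows. This produces an arc of $\partial K$ whose endpoints $u,v$ satisfy $|u-v|\ge d_j$. The nearest point map onto $P$ reverses the motion, so the arcs belonging to different sides do not overlap. By (a), the convex set bounded by the $j$th arc and the chord $[u,v]$ contains a cap over $[u,v]$. Comparing perimeters shows that the arc has length at least $F(|u-v|)\ge F(d_j)$.
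\end{proof}

A contraction may change the cyclic order of the boundary points. The next lemma controls the effect of this.

\begin{defin}
A \emph{tour} of a convex polygon $H$ is a closed polygonal line that joins the vertices of $H$ in some cyclic order, using each of them once. Its \emph{excess} is its length minus $\per(H)$.
\end{defin}

We shall repeatedly use that a convex function $c\colon[0,\infty)\to[0,\infty)$ with $c(0)=0$ is nondecreasing and superadditive, that is, $c(s)+c(t)\le c(s+t)$.

\begin{lem}\label{lem:tour}
Let $H$ be a convex polygon of diameter at most $D$ that contains a disk of radius $\rho>0$. Let $\gamma$ be a tour of $H$ with excess
\begin{equation}\label{eq:excess}
\varepsilon<\sqrt{D^2+\rho^2}-D.
\end{equation}
Mark $m\ge2$ vertices of $H$. Suppose that they cut $\partial H$ into arcs of lengths $t_1,\dots,t_m$, and $\gamma$ into paths of lengths $l_1,\dots,l_m$. If $c\colon[0,\infty)\to[0,\infty)$ is convex and $\mu$-Lipschitz, and $c(0)=0$, then
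\[
\sum_{i=1}^mc(t_i)\le\sum_{j=1}^mc(l_j)+\frac{16D^2}{\pi\rho^2}\,\mu\varepsilon.
\]
\end{lem}

\begin{proof}
We shall project $\gamma$ onto $\partial H$ from a suitable interior point, found with the help of Crofton's formula \cite{Santalo}. Normalize the invariant measure $d\ell$ on lines so that the lines meeting a convex set have measure equal to its perimeter. Let $N(\ell)$ be the number of sides of $\gamma$ met by the line $\ell$. Almost every line meeting $H$ separates two vertices of $H$, so it has $N(\ell)\ge2$. Crofton's formula gives
\begin{equation}\label{eq:crofton}
\int_{\ell\cap H\ne\emptyset}(N(\ell)-2)\,d\ell=2\varepsilon.
\end{equation}

Let $\Omega$ be the disk of radius $\rho/2$ concentric with the given disk. Each point of $\Omega$ has distance at least $\rho/2$ from the line of every side of $H$. We consider only points $o\in\Omega$ that are not collinear with two vertices of $H$, which excludes a null set. For a point $x\in\partial H$ other than a vertex, let $\nu(o,x)$ be the number of sides of $\gamma$ meeting the segment $[o,x]$. This is the number of times the radial projection of $\gamma$ from $o$ onto $\partial H$ passes through $x$.

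First we show that $\nu(o,x)\ge1$. Suppose that $\nu(o,x)=0$, and let $[a,b]$ be the side of $H$ containing $x$. The tour consists of two paths from $a$ to $b$. Each of them lies in $H$, meets the line $ox$, and avoids $[o,x]$. Hence each meets the ray from $o$ pointing away from $x$. A line that strictly separates $o$ from $a$ and $b$ also separates this whole ray from them, so almost every such line has $N(\ell)\ge4$. Up to a null set, these are the lines that meet the triangle $aob$ but not $[a,b]$, and their measure is $|a-o|+|b-o|-|a-b|$. By \eqref{eq:crofton},
\[
\varepsilon\ge|a-o|+|b-o|-|a-b|\ge\sqrt{|a-b|^2+\rho^2}-|a-b|\ge\sqrt{D^2+\rho^2}-D,
\]
contrary to \eqref{eq:excess}.

The projection of $\gamma$ from $o$ has length $\per(H)+W(o)$, where
\[
W(o)=\int_{\partial H}(\nu(o,x)-1)\,dx
\]
and $dx$ is arc length. We estimate the mean of $W$ over $\Omega$. Given $o$ and $x$, let $\ell$ be the line $ox$, let $t=|o-x|$, and let $\alpha$ be the angle between $\ell$ and $\partial H$ at $x$. The area element is $do=t\,dt\,d\alpha$, and $d\ell=\sin\alpha\,d\alpha\,dx$. Since $t\le D$ and $t\sin\alpha\ge\rho/2$, we have
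\[
do\,dx=\frac{t}{\sin\alpha}\,dt\,d\ell,\qquad \frac{t}{\sin\alpha}\le\frac{2D^2}{\rho}.
\]
A line $\ell$ through $o$ arises from two boundary points $x$ and $\bar x$. The numbers $\nu(o,x)-1$ and $\nu(o,\bar x)-1$ are nonnegative, and their sum is $N(\ell)-2$. Every chord of $\Omega$ has length at most $\rho$, so \eqref{eq:crofton} yields
\[
\int_\Omega W(o)\,do\le\frac{2D^2}{\rho}\cdot\rho\int_{\ell\cap H\ne\emptyset}(N(\ell)-2)\,d\ell=4D^2\varepsilon.
\]
As $\area(\Omega)=\pi\rho^2/4$, we can fix a point $o$ for which $W=W(o)\le16D^2\varepsilon/(\pi\rho^2)$. It remains to prove
\begin{equation}\label{eq:W}
\sum_{i=1}^mc(t_i)\le\sum_{j=1}^mc(l_j)+\mu W.
\end{equation}

If the winding number of $\gamma$ about $o$ is zero, then $\nu(o,x)$ is always even, hence at least $2$. In this case $W\ge\per(H)$, and \eqref{eq:W} follows from $c(t)\le\mu t$.

Suppose that the winding number is not zero. Let $l_j^*$ be the length of the projection of the $j$th path. Each side of $\gamma$ projects to an arc with the same endpoints, so $l_j^*\ge l_j$. Moreover,
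\[
\sum_{j=1}^m(l_j^*-l_j)=W-\varepsilon\le W.
\]
Lift the projected tour, starting at a marked vertex, to the universal cover $\mathbb R$ of $\partial H$, parametrized by arc length. The $j$th path lifts to a path from $\tau_{j-1}$ to $\tau_j$, where $\tau_0,\dots,\tau_m$ lie over marked vertices, $|\tau_j-\tau_{j-1}|\le l_j^*$, and $|\tau_m-\tau_0|\ge\per(H)$. Each of the $m$ arcs of $\partial H$ therefore has a lift between $\tau_0$ and $\tau_m$. This lift contains no $\tau_j$ in its interior, so it lies between $\tau_{j-1}$ and $\tau_j$ for some $j$. Assign the arc to one such $j$. The lifts do not overlap, so the arcs assigned to $j$ have total length at most $l_j^*$. By superadditivity and monotonicity,
\[
\sum_{i=1}^mc(t_i)\le\sum_{j=1}^mc(l_j^*)\le\sum_{j=1}^mc(l_j)+\mu W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The isodiametric inequality $A\le\pi D^2/4$ gives $r>6D$. With the notation $\lambda=D^2/r$, we have
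\[
\lambda<D/6\qquad\text{and}\qquad A\ge5\lambda D.
\]
Set $c(t)=F(t)-t$ for $0\le t\le D$, and extend $c$ linearly to $t>D$ with slope $\mu=F'(D)-1$. Then $c$ is convex, nonnegative and $\mu$-Lipschitz, and $c(0)=0$. We apply the inequality $(1-y)^{-1/2}-1\le y/(2(1-y))$ to $y=t^2/(4r^2)\le1/144$. It gives $c'(t)\le0.126\,t^2/r^2$ for $t\le D$, and therefore
\begin{equation}\label{eq:c}
\mu\le0.126\,\frac{\lambda^2}{D^2},\qquad c(t)\le0.042\,\frac{\lambda^2}{D^2}\,t\quad(0\le t\le D).
\end{equation}

Let $K$ and $K'$ be the $r$-hulls of the original and the contracted centers, and assume that the theorem fails. By the first formula in \eqref{eq:dual}, this means that $\per(K')>\per(K)$. The second formula and Theorem \ref{thm:BC} then give
\begin{equation}\label{eq:area}
\area(K')>\area(K)\ge A\ge5\lambda D.
\end{equation}

Let $Q$ be the polygon associated with $K'$ by (b). After renumbering, its vertices are the distinct points $p_1',\dots,p_n'$, where $n\ge2$. Denote its side lengths by $e_1,\dots,e_n$. The points $p_1,\dots,p_n$ are also distinct. Let $P$ be their convex hull, with side lengths $d_1,\dots,d_m$, and put
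\[
\Delta=\per(P)-\per(Q).
\]
Both polygons have diameter at most $D$. We have $\per(K')=\sum_iF(e_i)$ by (b), and $\per(K)\ge\sum_jF(d_j)$ by Lemma \ref{lem:inscribed}. Our assumption thus implies
\begin{equation}\label{eq:contra}
\Delta<\sum_{i=1}^nc(e_i)-\sum_{j=1}^mc(d_j).
\end{equation}
Since $\per(Q)\le\pi D$, it follows from \eqref{eq:c} that
\begin{equation}\label{eq:Delta}
\Delta<\sum_{i=1}^nc(e_i)\le0.132\,\frac{\lambda^2}{D}.
\end{equation}
We shall contradict \eqref{eq:contra} by showing that its right hand side is at most $\Delta$.

By Theorem \ref{thm:K}, the map $p_i\mapsto p_i'$ extends to a contraction of the plane. Composing it with the nearest point map onto $Q$, we obtain a contraction $f\colon\E^2\to Q$ with $f(p_i)=p_i'$ for $i\le n$. For each $i\le n$, choose a point of $\partial P$ nearest to $p_i$, and let $Y$ be the set of chosen points. It contains all the vertices of $P$. The polygon $H=\conv f(Y)$ lies in $Q$, and Theorem \ref{thm:half}, applied to $X=\{p_1,\dots,p_n\}$, gives
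\begin{equation}\label{eq:H}
0\le\per(Q)-\per(H)\le\Delta.
\end{equation}

Next we show that $H$ contains a disk of radius $\rho=1.2\lambda$. By \eqref{eq:Delta},
\[
\per(K')\le\pi D+0.132\,\lambda^2/D<3.15D.
\]
The inradius of a plane convex body is at least its area divided by its perimeter. Hence, by \eqref{eq:area}, $K'$ contains a disk of radius $1.587\lambda$. The caps over the sides of $Q$ have height at most $r-\sqrt{r^2-D^2/4}\le0.126\lambda$, so
\[
h_Q\ge h_{K'}-0.126\lambda.
\]
In particular, $Q$ has interior points. Now suppose that $\eta=h_Q(u)-h_H(u)>0$ for a unit vector $u$. The supporting line of $H$ with outer normal $u$ meets $Q$ in a chord of some length $s\le D$. Removing the part of $Q$ beyond this line leaves a convex set that contains $H$, and it lowers the perimeter by at least $\sqrt{s^2+4\eta^2}-s\ge\sqrt{D^2+4\eta^2}-D$. By \eqref{eq:H} and \eqref{eq:Delta},
\[
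4\eta^2\le2D\Delta+\Delta^2<0.265\lambda^2,
\]
so $\eta<0.26\lambda$. Altogether $h_H\ge h_{K'}-0.386\lambda$, and $H$ contains a disk of radius $\rho$, as claimed.

Mark the images of the $m$ vertices of $P$. They are distinct vertices of $Q$ lying in $H$, so they are vertices of $H$ as well. For each vertex of $H$, select one preimage in $Y$, taking the corresponding vertex of $P$ in the marked case. The cyclic order of the selected points along $\partial P$ defines a tour $\gamma$ of $H$. (If $P$ is a segment, we list the points from one end to the other.) The marked vertices cut $\gamma$ into paths corresponding to the sides of $P$. Since $f$ is a contraction, their lengths satisfy $l_j\le d_j$. By \eqref{eq:H} and \eqref{eq:Delta}, the excess of $\gamma$ satisfies
\[
\varepsilon\le\per(P)-\per(H)\le2\Delta<0.264\,\frac{\lambda^2}{D}<\frac{\rho^2}{3D}\le\sqrt{D^2+\rho^2}-D.
\]
Thus Lemma \ref{lem:tour} applies. If $t_1,\dots,t_m$ are the lengths of the arcs into which the marked vertices cut $\partial H$, then
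\begin{equation}\label{eq:one}
\sum_{i=1}^mc(t_i)\le\sum_{j=1}^mc(d_j)+\frac{32D^2}{\pi\rho^2}\,\mu\Delta.
\end{equation}

The marked vertices have the same cyclic order on $\partial Q$ as on $\partial H$. Let $s_1,\dots,s_m$ be the lengths of the corresponding arcs of $\partial Q$. Two corresponding arcs bound nested convex sets together with their common chord, so $s_i\ge t_i$. By \eqref{eq:H}, $\sum_i(s_i-t_i)\le\Delta$. Each of these arcs of $\partial Q$ is a union of sides of $Q$, so superadditivity gives
\begin{equation}\label{eq:two}
\sum_{i=1}^nc(e_i)\le\sum_{i=1}^mc(s_i)\le\sum_{i=1}^mc(t_i)+\mu\Delta.
\end{equation}
Since $\Delta\ge0$, inequalities \eqref{eq:c}, \eqref{eq:one} and \eqref{eq:two} yield
\[
\sum_{i=1}^nc(e_i)-\sum_{j=1}^mc(d_j)\le\left(1+\frac{32D^2}{\pi\rho^2}\right)\mu\Delta\le0.126\left(\frac1{36}+\frac{32}{1.44\,\pi}\right)\Delta\le0.9\,\Delta.
\]
This contradicts \eqref{eq:contra}.
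\end{proof}

\section{The perimeter of the union of congruent disks}\label{sec:4}

An example of W.~Habicht and M.~Kneser, described in \cite{BC}, shows that \eqref{eq:union} can fail. Their idea is that a boundary formed by sparsely placed disks is longer than one formed by densely placed disks. We adapt it to a fixed convex hull and arbitrarily large radii. It follows that Theorem \ref{thm:main} has no counterpart for unions.

\begin{thm}\label{thm:union}
For every $r\ge2$, there are a finite system of points with convex hull $S=[0,1]^2$ and a contraction of it for which \eqref{eq:union} is false.
\end{thm}

\begin{proof}
Finitely many disks of radius $r$ centered in $S$ have a common interior point. Their union is therefore bounded by a simple closed curve made of circular arcs. At a corner between two arcs whose centers are at distance $d$, the tangent turns backwards by the angle $F(d)/r$. The total turning is $2\pi$, so the perimeter of the union is
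\begin{equation}\label{eq:turn}
2\pi r+\sum F(d),
\end{equation}
where the sum runs over the corners. Every vertex of the convex hull of the centers contributes an arc, so $\sum d$ is at least the perimeter of that hull.

For a large integer $N$, put
\[
\sigma=\frac1{3N},\qquad h=\frac{\sigma^2}{r},\qquad a=\sqrt{1-64h^2},\qquad \psi(x)=8h\min\{x,\,1-x,\,1/4\}.
\]
Let $\eta<h$ be the reciprocal of a positive integer. The original system consists of the points of $\partial S$ whose coordinates are multiples of $\eta$, and the interior points $v_j=(j\sigma,h)$ for $N\le j\le2N$. We send each point $(x,0)$ of the bottom side to $(ax,\psi(x))$, and every other point $(x,y)$ to $(ax,y)$.

This is a contraction. Indeed, pairs with no point on the bottom side cause no difficulty. For two points on the bottom side, we use that $\psi$ is $8h$-Lipschitz and $a^2+64h^2=1$. For a pair $(x,0)$, $(\bar x,y)$ with $y\ge h$, we have $|\psi(x)-y|\le y$, because $0\le\psi\le2h$. Finally, if $0<y<h$, then $\bar x\in\{0,1\}$, and
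\[
(\psi(x)-y)^2\le\psi(x)^2+y^2\le64h^2(x-\bar x)^2+y^2.
\]

In the original system, $B(v_j,r)\subseteq S+B(0,r-h)$. Since $\eta<h$, this set lies in the interior of the union of the disks centered on $\partial S$. The corners of the union correspond to the pairs of neighboring points on $\partial S$. By \eqref{eq:turn}, the original perimeter is $2\pi r+4F(\eta)/\eta$, which tends to $2\pi r+4$ as $\eta\to0$.

Now consider the contracted system, and denote the image of $v_j$ by $v_j'$. For $N\le j<2N$, let $z_j$ be the lower of the two points at distance $r$ from both $v_j'$ and $v_{j+1}'$. The disk $B(z_j,r)$ meets the line $y=h$ in the segment $[v_j',v_{j+1}']$, and its height is at most $h+\sigma^2/(4r)<2h$. The image of a boundary point either has height at least $2h$, or has nonnegative height and horizontal distance at least $a/12$ from $z_j$. At such horizontal distances, the disk lies below the height $2h-a^2/(288r)$, which is negative for large $N$. Hence $B(z_j,r)$ contains no center other than $v_j'$ and $v_{j+1}'$, and $z_j$ is a corner of the new union with $d=a\sigma$.

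The new convex hull is $[0,a]\times[0,1]$, and $F(d)\ge d+d^3/(24r^2)$. By \eqref{eq:turn}, the new perimeter is at least
\[
2\pi r+2+2a+N\,\frac{(a\sigma)^3}{24r^2}\ge2\pi r+4+\frac{\sigma^2}{r^2}\left(\frac{a^3}{72}-128\sigma^2\right).
\]
This bound does not depend on $\eta$, and it exceeds $2\pi r+4$ when $N$ is large. Fixing such an $N$ and taking $\eta$ small enough gives the required example.
\end{proof}

\end{document}
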